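\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ci}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\PR}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\aloop}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uHM}{u_{\mathrm{HM}}^{(\alpha)}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Generalized Hastings-McLeod Functions of Real Parameter]{Generalized Hastings-McLeod Functions of Real Parameter: Uniform Asymptotics and Exact Pole-Free Regions}
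\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt and Buckingham found the leading-order behavior of the generalized Hastings-McLeod solutions of the Painlev\'e-II equation as the parameter $\alpha$ tends to infinity through half-integers. We treat all large real $\alpha$. In the pole-free region we obtain an expansion to all orders, uniform on unbounded domains. At the apexes of the pole region we prove convergence to the tritronqu\'ee solution of Painlev\'e-I. In the pole region we construct the Boutroux curve, prove an elliptic approximation that remains valid at the poles, and locate the scaled poles with error $\Oh(\alpha^{-2})$. We also prove, for every $\alpha\ge0$, that there are no poles in the closed sectors $|\arg(\pm y)|\le\pi/3$ or in a horizontal strip of asymptotically optimal width. The statement on sectors is Novokshenov's conjecture for these functions, proved for $\alpha=0$ by Huang, Xu, and Zhang.
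\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
For each $\alpha>-1/2$, the Painlev\'e-II equation
\begin{equation}\label{PII}
u''(y)=2u(y)^3+yu(y)-\alpha
\end{equation}
has a solution $\uHM$ that is real and free of poles on $\R$ and satisfies
\begin{equation}\label{BC}
u(y)=\sqrt{-y/2}+\Oh(1/|y|)\quad(y\to-\infty),\qquad u(y)=\Oh(1/y)\quad(y\to+\infty).
\end{equation}
For $\alpha=0$ this is the solution of Hastings and McLeod \cite{HM}. For general $\alpha$ the asymptotics go back to Its and Kapaev \cite{IK} (see also \cite[Chapter 11]{FIKN}). The absence of real poles is due to Claeys, Kuijlaars, and Vanlessen \cite{CKV}, who met these \emph{generalized Hastings-McLeod functions} in critical unitary random matrix ensembles. We will see in Section \ref{Initial} that the listed properties determine $\uHM$.

In 2024, Schmidt and Buckingham \cite{SB} studied $\uHM$ when $k:=\alpha-\frac12$ is a large integer. They found that a rescaled $y$-plane splits into a \emph{pole-free region}, where the leading term is algebraic, and a \emph{pole region}, where it is built from theta functions. The error is $\Oh(1/k)$ at a fixed point of either region. The integrality of $k$ is built into their Riemann-Hilbert problem. In the pole region, their theorem assumes that the Boutroux conditions can be solved, and it omits neighborhoods of a set of exceptional points. The two apexes of the pole region are not treated.

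A related question concerns fixed $\alpha$. Novokshenov \cite{Nov} conjectured that a $2$- or $3$-truncated Painlev\'e transcendent with no poles near infinity in a sector between consecutive critical rays has no poles in that sector at all; see \cite[Conjecture 1.1]{HXZ}. For $\uHM$ the sectors in question make up the set $|\arg(\pm y)|<\pi/3$. When $\alpha=0$, Bertola \cite{Ber} handled the right sector by an operator-norm estimate, and Huang, Xu, and Zhang \cite{HXZ} handled both closed sectors by means of explicit quasi-solutions. We know of no earlier proof for $\alpha\neq0$.

We address both problems without Riemann-Hilbert steepest descent. The pole-free region is treated directly from the differential equation. For the rest, we identify the poles of $\uHM$ with the quartic oscillators that solve two eigenvalue problems at once.

Several of the ideas have a history. Attaching an oscillator to a pole goes back to Its and Novokshenov \cite{IN}. It was combined with WKB analysis by Masoero \cite{Mas} for Painlev\'e-I, and by Bertola, Chavez-Heredia, and Grava \cite{BCG} for rational solutions of Painlev\'e-II. The formal series in Theorem \ref{thmFree} and its Stokes geometry appear in the work of Kawai and Takei \cite{KT} and Iwaki \cite{Iw}. Scaling limits of \eqref{PII} for large $\alpha$ were studied by Kapaev \cite{Kap} and Joshi \cite{Jo}, and Buckingham and Miller \cite{BM} proved a tritronqu\'ee limit for the rational solutions. The proof of Theorem \ref{thmExact} combines a version of the Buslaev-Grecchi transformation \cite{BG} with energy identities on complex lines, as in Hille's Green transform \cite{Hille}.

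\subsubsection{Notation}
Matrices are written in bold, except for $\sigma_3:=\operatorname{diag}(1,-1)$. The letters $c$ and $C$ in estimates denote positive constants, and $f\asymp g$ means $c|g|\le|f|\le C|g|$. The chordal distance on the Riemann sphere is $\operatorname{dist}_{\mathbb S}$. For $j\in\Z$, \emph{ray $j$} is the ray $\arg z=j\pi/3$. Every solution of \eqref{PII} is meromorphic in $\Ci$, and its poles are simple with residue $\sigma=\pm1$. To a pole of residue $\sigma$ we attach the number
\[
\nu:=\alpha+\frac{\sigma}{2}.
\]

\subsubsection{Outline of the Paper}
Section \ref{Initial} describes the poles by a pair of eigenvalue problems. Section \ref{Free} deals with the pole-free region and the apexes, proving Theorems \ref{thmFree} and \ref{thmApex}. Section \ref{Pole} deals with the pole region, proving Theorem \ref{thmPole}. Section \ref{Exact} proves Theorem \ref{thmExact} and uses no large-$\alpha$ asymptotics. Some elementary inequalities are left to Appendix \ref{App}.

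\subsection{Results}
For $\lambda>0$ define the rescaled function
\[
v(x;\lambda):=\left(\frac4\lambda\right)^{1/3}\uHM\left(-\left(\frac{\lambda^2}{2}\right)^{1/3}x\right).
\]
The quantity studied in \cite{SB} is $-\frac12v(x;k)$. The function $v=v(x;\alpha)$ satisfies
\begin{equation}\label{scaled}
v_{xx}=\frac{\alpha^2}{2}\left(v^3-xv-2\right).
\end{equation}
Let $T=T(x)$ be the root of $T^3-xT-2=0$ with $|\arg T|<\pi/3$. It is analytic off the rays $e^{\pm2\pi i/3}[3,\infty)$, and it equals $iS(x)$ in the notation of \cite{SB}. With $W:=T^{3/2}$ and principal branches, set
\begin{equation}\label{xi}
\begin{gathered}
\xi:=\frac23\left(W-\frac2W\right)\sqrt{1+W^2}+2\arcsinh W,\\
d:=\min_{\pm}|\xi\pm i\pi|,\qquad w:=\frac{T(1+T^3)}{(1+T)^3}.
\end{gathered}
\end{equation}
The \emph{pole-free region} $\Omega\supset\R$ is the domain that $\xi$ maps conformally onto the plane slit along $\pm i[\pi,\infty)$; see Proposition \ref{geom}. The complement of its closure consists of a domain $\PR$ in the upper half-plane, the \emph{pole region}, and the mirror image of $\PR$. The apex of $\PR$ is $x_c:=3e^{2\pi i/3}$. By Schwarz reflection, it suffices to describe one of the two mirror images. For $M\ge1$ and $0<\delta\le1$, let
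\[
\Omega(M,\delta):=\{x\in\Omega:\ |\Imag\xi|<\pi-\delta+M|\Real\xi|\}.
\]
These unbounded domains contain $\R$ and exhaust $\Omega$.

\begin{theorem}\label{thmFree}
Let $\sum_{j\ge0}\alpha^{-2j}T_j$ be the formal solution of \eqref{scaled} with $T_0=T$. Its coefficients are rational in $T$, with
\[
T_1=\frac{T^4(2-T^3)}{4(1+T^3)^4}.
\]
For each $M\ge1$ and each integer $N\ge1$ there are constants $R$ and $C$ such that, for all real $\alpha\ge R$, the function $v(x;\alpha)$ is analytic in $\Omega(M,R/\alpha)$ and satisfies there
\begin{equation}\label{expansion}
\Bigg|v(x;\alpha)-\sum_{j=0}^{N-1}\frac{T_j(x)}{\alpha^{2j}}\Bigg|\le\frac{C|w(x)|}{(\alpha\, d(x))^{2N}}.
\end{equation}
\end{theorem}

Since $v(x;k)=(\alpha/k)^{1/3}v((k/\alpha)^{2/3}x;\alpha)$, it follows that
\[
v(x;k)=T+\frac{T}{2k(1+T^3)}+\Oh(k^{-2})
\]
for real $k\to\infty$, locally uniformly in $\Omega$. This contains \cite[Theorem 1.1]{SB} and identifies its error term. The domain in Theorem \ref{thmFree} reaches to within $\Oh(\alpha^{-4/5})$ of the apexes, and the next result takes over at that scale. Recall from \cite{JK} that $Y''=6Y^2-s$ has exactly one solution with $Y(s)\sim-\sqrt{s/6}$ as $s\to\infty$ in $|\arg s|<4\pi/5$, the \emph{tritronqu\'ee} solution.

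\begin{theorem}\label{thmApex}
Put $\kappa:=2^{3/5}e^{4\pi i/5}$ and $\mu:=2^{4/5}e^{2\pi i/5}$, and define $Y_\alpha$ by
\[
v\left(e^{2\pi i/3}\big(3+\kappa\alpha^{-4/5}s\big);\alpha\right)=e^{\pi i/3}\left(1+\mu\alpha^{-2/5}Y_\alpha(s)\right).
\]
As $\alpha\to+\infty$, $Y_\alpha$ converges to the tritronqu\'ee solution $Y$, uniformly on compact sets that contain no pole of $Y$.
\end{theorem}

The pole region is governed by the quartic
\begin{equation}\label{quartic}
P(\zeta)\equiv P(\zeta;x,\En):=(\zeta^2-x)^2-8\zeta+\En.
\end{equation}
For each $\ell=(\ell_1,\ell_2)\in(0,\infty)^2$, we construct in Section \ref{curve} a point $(x,\En)=(X(\ell),\En(\ell))$ at which $P$ has simple roots, and cycles $\aloop_1,\aloop_2$ on the Riemann surface of $\sqrt P$ with intersection number $\aloop_1\circ\aloop_2=1$, such that
\begin{equation}\label{Boutroux}
\frac1{8i}\oint_{\aloop_j}\sqrt{P}\,\dd\zeta=\ell_j,\qquad j=1,2.
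\end{equation}
The reality of these two numbers expresses the Boutroux conditions. Let $V(\tau;\ell)$ be the elliptic function with $V_\tau^2=P(V)$ and $V\sim1/\tau$ as $\tau\to0$. Its periods are $\omega_j:=\oint_{\aloop_j}\dd\zeta/\sqrt P$.

\begin{theorem}\label{thmPole}
The map $X$ is a real-analytic diffeomorphism of $(0,\infty)^2$ onto $\PR$. Let $K\subset\PR$ be compact, and let $\alpha\to+\infty$ through real values.
\begin{enumerate}
\item Uniformly for all $x\in K$, with $\ell=X^{-1}(x)$,
\[
\operatorname{dist}_{\mathbb S}\left(v(x;k),\ V\Big(\frac k\pi(\ell_1\omega_2-\ell_2\omega_1)+\frac{\omega_1+\omega_2}{2};\ell\Big)\right)=\Oh(1/k).
\]
\item Fix $\sigma=\pm1$, and for $n\in\Z_{\ge0}^2$ put $\ell^{n}:=\frac\pi\nu(n_1+\frac12,n_2+\frac12)$. Uniformly for $\ell^n$ in compact subsets of $(0,\infty)^2$, the function $\uHM$ has a pole of residue $\sigma$ at a point
\[
y_n=-(\nu^2/2)^{1/3}\left(X(\ell^n)+\Oh(\alpha^{-2})\right).
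\]
For large $\alpha$, every pole of residue $\sigma$ in $-(\nu^2/2)^{1/3}K$ is one of the $y_n$.
\end{enumerate}
\end{theorem}

The last result is not asymptotic.

\begin{theorem}\label{thmExact}
Let $\alpha\ge0$. If $\uHM$ has a pole of residue $\sigma$ at $y$, then
\[
|\Imag y|>\sqrt3\,|\Real y|\qquad\text{and}\qquad|\Imag y|>\frac{3\sqrt3}{2}\left(\frac{(\alpha+\sigma/2)^2}{2}\right)^{1/3}.
\]
In particular, $\uHM$ has no poles in the closed sectors $|\arg(\pm y)|\le\pi/3$.
\end{theorem}

Neither of the constants $\sqrt3$ and $3\sqrt3/2$ can be increased. Indeed, by Theorem \ref{thmPole}, the scaled poles accumulate at $x_c=-\frac32+\frac{3\sqrt3}2i$ as $\alpha\to\infty$. We do not treat $-1/2<\alpha<0$, and we do not give transitional asymptotics across the edges of $\PR$ away from the apex.

\section{The Initial Eigenvalue Problems}\label{Initial}

\subsection{Coordinates Near a Pole}
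We will need the slightly more general equation
\begin{equation}\label{general}
u_{tt}=2u^3+yu-\alpha,\qquad y=y_0+\epsilon t,
\end{equation}
where $\epsilon=0$ is allowed. Its solutions are meromorphic: they are rescaled solutions of \eqref{PII} if $\epsilon\ne0$, and possibly degenerate elliptic functions if $\epsilon=0$. We use the standard coordinates
\[
\beta:=\alpha+\frac\epsilon2,\qquad p:=u_t-u^2-\frac y2,\qquad q:=\frac1u,\qquad r:=-u(up+\beta).
\]
Then $p_t=-2up-\beta$ and $p=-q(\beta+qr)$, and \eqref{general} becomes the polynomial system
\begin{equation}\label{chart}
q_t=-1-q^2\left(p+\frac y2\right),\qquad r_t=(\beta+2qr)\left(p+\frac y2\right).
\end{equation}
At a pole of residue $-1$, say at $t=0$, we have $u=-1/t+y_0t/6+(\alpha+\epsilon)t^2/4+\Oh(t^3)$. Hence $p=\beta t+\Oh(t^2)$, and $r$ is analytic at the pole. Conversely, initial data $q=0$, $r\in\Ci$ produce such a pole. We call the value $E$ of $-2r$ at the pole its \emph{energy}. The energy of a pole of residue $+1$ is defined through the symmetry $(u,\alpha)\mapsto(-u,-\alpha)$.

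\begin{proposition}\label{dependence}
The solution of \eqref{general} with a pole of residue $\sigma$ and energy $E$ at $t=0$ is a holomorphic map of $(t,y_0,\epsilon,\alpha,E)$ to the Riemann sphere. When $\epsilon=0$ it satisfies
\[
u_t^2=(u^2+y_0/2)^2-2\alpha u+E.
\]
\end{proposition}

\begin{proof}
Follow the solution from $0$ to $t$ in finitely many steps, using in each step the coordinates $(u,u_t)$, or $(q,r)$, or the coordinates $(q,r)$ of $-u$. The systems and the changes of coordinates are holomorphic in all parameters, which gives the first claim. When $\epsilon=0$, the quantity $u_t^2-(u^2+y_0/2)^2+2\alpha u=p(p+y_0)-2r$ is constant. It equals $E$ at a pole of residue $-1$, and the other case follows by symmetry.
\end{proof}

\subsection{The Lax Pair}
Now take $\epsilon=1$ and $t=y$. Equation \eqref{PII} is the compatibility condition of the Jimbo-Miwa pair \cite{JM}, $\Psi_z=\boldsymbol A\Psi$ and $\Psi_y=\boldsymbol B\Psi$, where $\Psi=(\psi_1,\psi_2)^\top$ and
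\[
\boldsymbol A:=\begin{bmatrix}z^2+p+\frac y2&z-u\\-2(pz+up+\beta)&-z^2-p-\frac y2\end{bmatrix},\qquad
\boldsymbol B:=\begin{bmatrix}\frac12(z+u)&\frac12\\-p&-\frac12(z+u)\end{bmatrix}.
\]
In terms of $\psi=\psi_1$ the pair reads
\begin{equation}\label{scalar}
\psi_{yy}=\tfrac14\left((z+u)^2+2u^2+y\right)\psi,\qquad\psi_z=2(z-u)\psi_y+u'\psi.
\end{equation}

We recall some standard facts about irregular singular points \cite{FIKN,Sib}. The $z$-equation has a formal solution
\[
\left(\boldsymbol I+\Oh(1/z)\right)e^{(z^3/3+yz/2)\sigma_3}z^{-\beta\sigma_3}.
\]
For each $j\in\Z$ there is an entire solution $\Psi_j$ that is asymptotic in $|\arg z-j\pi/3|<\pi/2$ to the first column if $j$ is odd, and to the second column if $j$ is even. Its multiples decay like $e^{-c|z|^3}$ on ray $j$ and are called \emph{recessive} there. For any other solution, $\psi_1$ grows like $e^{c|z|^3}$ on ray $j$. The analogous facts hold for scalar equations with a monic quartic potential.

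\begin{definition}
A linear differential equation in $z$ is \emph{admissible} if
\begin{enumerate}
\item[\textbf{(a1)}] some nonzero solution is recessive on both ray $0$ and ray $3$, and
\item[\textbf{(a2)}] some nonzero solution is recessive on both ray $1$ and ray $-1$.
\end{enumerate}
A solution $u$ of \eqref{PII} is \emph{admissible} if $\Psi_z=\boldsymbol A\Psi$ is admissible at a regular point $y$ of $u$.
\end{definition}

The choice of $y$ does not matter. Since $\boldsymbol B$ is linear in $z$, transport along a compact path in the $y$-plane changes the size of a solution by at most a factor $Ce^{C|z|}$.

\begin{proposition}\label{admissible}
A solution of \eqref{PII} that is real and pole-free on $\R$ and satisfies \eqref{BC} is admissible.
\end{proposition}

\begin{proof}
By \eqref{BC}, $u''=u(2u^2+y)-\alpha$ is bounded on $\R$. Interpolating between this bound and \eqref{BC} shows that $u'$ is bounded. Hence $p$ is bounded on $(-\infty,0]$, and $\boldsymbol A=\Oh(1+|y|)$ for real $y$ and bounded $z$.

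At $z=0$, the coefficient in the first equation of \eqref{scalar} exceeds $c|y|$ for large real $|y|$. So there are nonzero joint solutions $\Psi^\pm(z,y)$, real for real arguments, such that
\begin{equation}\label{decay}
\Psi^\pm(z,y)=\Oh\big(e^{-c|y|^{3/2}}\big),\qquad y\to\pm\infty,
\end{equation}
at $z=0$. Transport from $0$ to any fixed $z$ costs a factor $e^{\Oh(|y|)}$, so \eqref{decay} holds for every $z\in\Ci$.

Let $\psi=\psi_1^+$ and $z\in\R$. By \eqref{scalar}, $\psi\psi_y$ is nondecreasing for $y\ge0$. It tends to $0$, so $\psi\psi_y\le0$ at $y=0$. The identity $(\psi^2)_z=4(z-u)\psi\psi_y+2u'\psi^2$ now gives $|\psi(z,0)|\le Ce^{C|z|}$ on $\R$. Thus $\Psi^+$ is recessive on rays $0$ and $3$.

For $\Psi^-$ and complex $z$ we have
\[
\partial_y\left(|\psi_1|^2-|\psi_2|^2\right)=\Real(z+u)\left(|\psi_1|^2+|\psi_2|^2\right)+(1+2p)\Real\left(\overline{\psi_1}\psi_2\right).
\]
If $\Real z$ is large, this is nonnegative for all $y\le0$, so $|\psi_2|\le|\psi_1|$ at $y=0$. Then $\partial_z\psi_1=(z^2+\Oh(z))\psi_1$, and $\Psi^-$ is recessive on rays $\pm1$.
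\end{proof}

\begin{proposition}\label{unique}
For each $\alpha$, equation \eqref{PII} has at most one admissible solution.
\end{proposition}

\begin{proof}
We have $\Psi_{j+1}=\Psi_{j-1}+s_j\Psi_j$ for some constants $s_j$, and $\Psi_{j+6}=e^{(-1)^j2\pi i\beta}\Psi_j$. Condition \textbf{(a2)} gives $s_0=0$. Since $\Psi_3=(1+s_1s_2)\Psi_1+s_2\Psi_0$, condition \textbf{(a1)} gives $s_1s_2=-1$. Multiply every $\Psi_j$ with $j$ odd by $s_1$. Then
\[
\Psi_2=\Psi_0+\Psi_1,\qquad\Psi_3=-\Psi_0,\qquad\Psi_5=e^{-2\pi i\beta}\Psi_1,\qquad\Psi_6=e^{2\pi i\beta}\Psi_0.
\]
Also $\Psi_4=e^{2\pi i\beta}\Psi_0+\Psi_1$, because $\Psi_4-\Psi_2\in\Ci\Psi_3$ and $\Psi_4-\Psi_6\in\Ci\Psi_5$. All of these coefficients depend only on $\alpha$.

Let $u$ and $\widetilde u$ be admissible and regular at $y$. The entire matrix $[\Psi_j,\Psi_{j+1}][\widetilde\Psi_j,\widetilde\Psi_{j+1}]^{-1}$ is then the same for $j=0,\dots,5$. It therefore tends to one diagonal matrix in all directions, and is constant. So $\boldsymbol A$ and $\widetilde{\boldsymbol A}$ are conjugate by a constant diagonal matrix. Comparing the zeros of their $12$-entries gives $u(y)=\widetilde u(y)$.
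\end{proof}

\begin{proposition}\label{poles}
The function $\uHM$ has a pole of residue $\sigma$ and energy $E$ at $y=a$ if and only if the oscillator
\begin{equation}\label{osc}
f''(z)=\left(\left(z^2+\frac a2\right)^2-2\nu z+E\right)f(z),\qquad\nu=\alpha+\frac\sigma2,
\end{equation}
is admissible.
\end{proposition}

\begin{proof}
Let $u$ be the solution of \eqref{PII} having such a pole. By Propositions \ref{admissible} and \ref{unique}, it suffices to show that $u$ is admissible exactly when \eqref{osc} is.

Suppose $\sigma=-1$. By \eqref{chart}, the vector $q^{\sigma_3/2}\Psi$ satisfies the Lax pair with matrices
\[
\begin{bmatrix}z^2+p+\frac y2&qz-1\\2(\beta+qr)z+2r&-z^2-p-\frac y2\end{bmatrix},\qquad
\frac12\begin{bmatrix}z-q(p+\frac y2)&q\\2(\beta+qr)&-z+q(p+\frac y2)\end{bmatrix}.
\]
Both are analytic at $y=a$, and the second is linear in $z$. So admissibility may be tested at $y=a$, where $p=q=0$. There, eliminating the second component gives \eqref{osc} with $\nu=\beta-1$.

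If $\sigma=1$, note that \eqref{scalar} is invariant under $(u,z)\mapsto(-u,-z)$. The same computation for $-u$ and $-\alpha$, in the variable $-z$, gives \eqref{osc} with $\nu=\alpha+\frac12$.
\end{proof}

\section{Analysis in the Pole-Free Region}\label{Free}

\subsection{Defining the Pole-Free Region}
The map $T\mapsto x=T^2-2/T$ sends the boundary of the sector $|\arg T|<\pi/3$ onto the rays $e^{\pm2\pi i/3}[3,\infty)$. Two distinct points $T$ and $T'$ have the same image only if $TT'(T+T')=-2$. This cannot happen if one lies in the sector and the other in its closure. So the sector is mapped conformally onto the complement of the rays. Its upper half is mapped into the upper half-plane, and $T_c:=e^{\pi i/3}$ corresponds to $x_c$.

\begin{proposition}\label{geom}
Let $\Pi$ be the surface obtained by slitting the upper half-plane along $i[\pi,\infty)$ and attaching a new copy of the quadrant $\{\Real\xi<0,\ \Imag\xi>\pi\}$ to the right bank of the slit. Then $\xi$ maps the sector $0<\arg T<\pi/3$ conformally onto $\Pi$. The segment $(0,1)T_c$ corresponds to the left bank.
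\end{proposition}

\begin{proof}
The surface $\Pi$ is a triangle. It has angle $5\pi/2$ at $i\pi$, and two vertices at infinity with openings $\pi/2$ and $\pi$. Consider the Schwarz-Christoffel map of the upper half of the $T^3$-plane onto $\Pi$ with prevertices $-1$, $0$, $\infty$. Its derivative is a positive multiple of $(1+T^3)^{3/2}(T^3)^{-3/2}$, it is real for $T>0$, and it equals $i\pi$ at $T^3=-1$. These properties determine it. The function \eqref{xi} has them, since
\begin{equation}\label{dxi}
\frac{\dd\xi}{\dd T}=2(1+T^3)^{3/2}T^{-5/2}.\qedhere
\end{equation}
\end{proof}

In the $x$-plane, we define $\Omega$ as the union of $\R$, the preimage of the slit half-plane, and the mirror image of that preimage. We define $\PR$ as the preimage of the attached open quadrant. Thus $\PR$ is simply connected, and it is bounded by the ray $e^{2\pi i/3}[3,\infty)$ and one more unbounded arc on which $\Real\xi=0$. Near the apex, $x-x_c\asymp(T-T_c)^2$ and $\xi-i\pi\asymp(T-T_c)^{5/2}$, so $\PR$ has opening $2\pi/5$ there. By \eqref{period} below, $\Real\xi$ is, up to sign, the function whose zero set defines the regions in \cite{SB}, so our regions agree with theirs.

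\subsection{The Formal Solution}
Write $\partial=\dd/\dd\xi$, and define
\[
\Lambda:=\left(\frac{\dd\xi}{\dd x}\right)^2=\frac{1+T^3}{T}=\frac{3T^2-x}{2},\qquad h:=\frac{\partial T}{w}=\frac{T^{3/2}(1+T)^3}{2(1+T^3)^{5/2}}.
\]
We have $d\asymp T^{-3/2}$ as $T\to0$, $d\asymp T^3$ as $T\to\infty$, and $d\asymp(1+T^3)^{5/2}$ near the apexes. Elsewhere on the closure of $T(\Omega)$, both $d$ and $h$ are finite and nonzero. Hence
\begin{equation}\label{hd}
h\asymp1/d\quad\text{on }\Omega.
\end{equation}

Let $\Rat$ be the algebra of real rational functions of $T$ that are bounded on $|\arg T|\le\pi/3$. The derivation $w\,\dd/\dd T$ preserves $\Rat$, and it sends $\log w$, $\log h$, and $\log\Lambda$ into $\Rat$. Since $\partial=hw\,\dd/\dd T$, it follows that $\partial$ maps $h^n\Rat$ into $h^{n+1}\Rat$. Substitute $v=T+w\varphi$ into \eqref{scaled}, use $v_{xx}=\Lambda\partial^2v+\frac12(\partial\Lambda)\partial v$, and divide by $\alpha^2\Lambda w$. The result is
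\begin{equation}\label{phi}
\varphi=\alpha^{-2}\left(\partial^2\varphi+hb_1\partial\varphi+h^2b_2\varphi+h^2b_0\right)-b_3\varphi^2-b_4\varphi^3,
\end{equation}
where $b_0,\dots,b_4\in\Rat$. In particular,
\[
b_3=\frac{3T^3}{2(1+T)^3},\qquad b_4=\frac{T^3(1+T^3)}{2(1+T)^6}.
\]
Put $\varepsilon:=h/\alpha$. By induction, \eqref{phi} has a unique formal solution $\sum_{j\ge1}\varepsilon^{2j}\rho_j$, and $\rho_j\in\Rat$. Thus $T_j=wh^{2j}\rho_j$ is rational in $T$. The first coefficient is $T_1=T_{xx}/\Lambda$, which is the expression in Theorem \ref{thmFree}.

\subsection{Error Analysis}

\begin{proof}[Proof of Theorem \ref{thmFree}]
We work in the domain $\mathcal D:=\{|\Imag\xi|<B(\Real\xi)\}$, where $B(s):=\pi-R/\alpha+M|s|$. Constants may depend on $M$ and $N$, but not on $R$ or $\alpha$. On $\mathcal D$ we have $d\ge cR/\alpha$, so \eqref{hd} gives
\begin{equation}\label{slow}
|\varepsilon|\le C/R,\qquad|\partial\log\varepsilon|\le C\alpha/R.
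\end{equation}
Write $\varphi=\sum_{j=1}^{N-1}\varepsilon^{2j}\rho_j+\chi$. Then \eqref{phi} becomes
\[
\chi-\alpha^{-2}\partial^2\chi=F(\chi):=c_0\varepsilon^{2N}+c_1\varepsilon\alpha^{-1}\partial\chi+c_2\varepsilon^2\chi+c_3\chi^2+c_4\chi^3.
\]
The $c_i$ are polynomials in $\varepsilon$ with coefficients in $\Rat$, so they are bounded.

For $F$ bounded and analytic in $\mathcal D$, set
\[
\mathcal GF(\xi):=\frac\alpha2\int_{-\infty}^\xi e^{-\alpha(\xi-\xi')}F(\xi')\,\dd\xi'+\frac\alpha2\int_\xi^{+\infty}e^{\alpha(\xi-\xi')}F(\xi')\,\dd\xi'.
\]
This function is analytic and satisfies $(1-\alpha^{-2}\partial^2)\mathcal GF=F$. For $\xi=s_0+it_0$, Cauchy's theorem lets us integrate along the graph $\xi'=s+it_0B(s)/B(s_0)$, which lies in $\mathcal D$ and has slope at most $M$. If $R$ is large, then \eqref{slow} gives $|\varepsilon(\xi')/\varepsilon(\xi)|^{2N}\le e^{\alpha|s-s_0|/2}$ on this graph. Therefore
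\[
\|\mathcal GF\|\le C\sup_{\mathcal D}\frac{|F|}{|\varepsilon|^{2N}},\qquad\text{where}\quad\|\chi\|:=\sup_{\mathcal D}\frac{|\chi|+\alpha^{-1}|\partial\chi|}{|\varepsilon|^{2N}}.
\]
In particular, $\|\mathcal GF(0)\|\le C_0$ for a constant $C_0$. On the ball $\|\chi\|\le2C_0$ of analytic functions, the map $\chi\mapsto\mathcal GF(\chi)$ has Lipschitz constant $\Oh(1/R)$. For large $R$ it has a unique fixed point there. We obtain a solution $v$ of \eqref{scaled} that is analytic in $\Omega(M,R/\alpha)$ and satisfies \eqref{expansion}.

It remains to identify $v$. By uniqueness of the fixed point, $v$ is real on $\R$. Since $|w|\le C|T|$ and $d\asymp|x|^{3/2}$ for large $x$, we have $v=T(1+\Oh(|x|^{-3}))$ as $x\to\pm\infty$. Moreover, $T=\sqrt x+\Oh(1/x)$ as $x\to+\infty$ and $T=\Oh(1/|x|)$ as $x\to-\infty$. So the corresponding solution of \eqref{PII} satisfies \eqref{BC}, and it equals $\uHM$ by Propositions \ref{admissible} and \ref{unique}.
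\end{proof}

\subsection{The Apex}

\begin{proof}[Proof of Theorem \ref{thmApex}]
Since $\mu\kappa^2=4$ and $\kappa^3=2\mu$, equation \eqref{scaled} becomes
\begin{equation}\label{PIpert}
Y_\alpha''=6Y_\alpha^2-s+\mu\alpha^{-2/5}\left(2Y_\alpha^3-sY_\alpha\right).
\end{equation}
The straight edge of $\PR$ is $\arg s=-4\pi/5$, and the other edge is tangent to $\arg s=4\pi/5$. Locally uniformly in $|\arg s|<4\pi/5$, the cubic for $T$ and \eqref{dxi} give
\[
T=T_c\left(1-\mu\alpha^{-2/5}\big(\sqrt{s/6}+o(1)\big)\right),\qquad\alpha(\xi-i\pi)\to-ic\,s^{5/4},
\]
with $c>0$. The branches are fixed by Proposition \ref{geom}: on the straight edge, approached from $\Omega$, we have $T/T_c\in(0,1)$ and $\xi\in i(\pi,\infty)$.

Fix $\delta>0$. For suitable $M$ and $s_\delta$, every compact subset of $\{|s|>s_\delta,\ |\arg s|<4\pi/5-\delta\}$ therefore corresponds to a subset of $\Omega(M,R/\alpha)$ once $\alpha$ is large. On it, \eqref{expansion} with $N=1$ gives
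\[
\big|Y_\alpha(s)+\sqrt{s/6}\big|\le C_\delta|s|^{-2}+o(1).
\]
By Montel's theorem and a diagonal argument, every sequence $\alpha\to\infty$ has a subsequence along which $Y_\alpha$ converges on all of these sectors. The limit solves $Y''=6Y^2-s$ and has the tritronqu\'ee asymptotics, so it is $Y$. Hence $(Y_\alpha,Y_\alpha')\to(Y,Y')$ at a fixed point of the sector. Continuous dependence for \eqref{PIpert}, along paths avoiding the poles of $Y$, completes the proof.
\end{proof}

\section{Analysis in the Pole Region}\label{Pole}
Under the scaling
\begin{equation}\label{oscScaling}
z=(\nu/4)^{1/3}\zeta,\qquad a=-(\nu^2/2)^{1/3}x,\qquad E=(\nu/4)^{4/3}\En,
\end{equation}
the oscillator \eqref{osc} becomes
\begin{equation}\label{oscScaled}
f_{\zeta\zeta}=(\nu/4)^2P(\zeta;x,\En)f.
\end{equation}
We first construct quartics with a prescribed Stokes graph, and afterwards determine which values of $x$ occur.

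\subsection{Constructing the Boutroux Curve}\label{curve}
Let $\ell\in[0,\infty)^2$. Consider the planar tree with four trivalent vertices $A,B,C,D$, three finite edges, and six infinite edges, described as follows. Its complementary regions are $H_0,\dots,H_5$ in counterclockwise order, and the regions meeting at the vertices are
\[
A:\ H_0,H_1,H_2;\qquad B:\ H_0,H_2,H_5;\qquad C:\ H_2,H_3,H_5;\qquad D:\ H_3,H_4,H_5.
\]
Give the edges $e_1=BC$, $e_2=AB$, and $e_3=CD$ the lengths $\ell_1$, $\ell_2$, and $\ell_2+\pi$. An edge of length zero is contracted. Fill each $H_j$ with a Euclidean half-plane $\Real\phi>0$, glued isometrically along its boundary.

By the classical half-plane construction (see \cite{HuMa,Str}), the resulting surface is conformally $\Ci$, and $\dd\phi^2$ is a polynomial quadratic differential of degree four. Its zeros are the vertices, with order equal to the valence minus two. There is a unique affine coordinate $\zeta$ such that $16\,\dd\phi^2=P\,\dd\zeta^2$ with $P=\zeta^4+\Oh(\zeta^2)$, and such that each $H_j$ contains the far part of ray $j$.

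Integrate $\frac14\sqrt P\sim\frac14\zeta^2$ counterclockwise around the finite edges. A side of an edge facing $H_j$ contributes $(-1)^ji$ times its length, so the total is $2i\ell_2-2i(\ell_2+\pi)=-2\pi i$. Hence the coefficient of $\zeta$ in $P$ is $-8$, and $P$ has the form \eqref{quartic}. This defines $(X(\ell),\En(\ell))$. Since $|\Real\phi|$ is the distance to the tree, the integral of $\sqrt P$ between any two roots is purely imaginary.

For $\ell\in(0,\infty)^2$ and $j=1,2$, let $\aloop_j$ be the cycle lying over $e_j$, oriented so that \eqref{Boutroux} holds. At $B$, choose a local coordinate $t$ on the double cover with $\int_B\sqrt P\,\dd\zeta=it^3$ and with $t$ real over $e_2$. Then $e_1$ lifts to $e^{\pi i/3}\R$, and each cycle runs in the direction of increasing $t^3$. So $\aloop_1$ has direction $e^{-2\pi i/3}$ and $\aloop_2$ has direction $1$, which gives $\aloop_1\circ\aloop_2=1$.

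\begin{proposition}\label{Xprop}
The map $\ell\mapsto(X,\En)$ is continuous on $[0,\infty)^2$. Moreover, $X(0)=x_c$, and $X(\ell)\to\infty$ as $\ell\to\infty$. On $(0,\infty)^2$ the map is real-analytic, and $X$ is a local diffeomorphism with
\begin{equation}\label{dX}
\dd X=\frac2\pi\left(\omega_2\,\dd\ell_1-\omega_1\,\dd\ell_2\right).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Continuity.} For any monic quartic $P$, a curve of Euclidean diameter $\delta$ has length at least $c\delta^3$ in the metric $|P|^{1/2}|\dd\zeta|$. Indeed, a part of it of Euclidean length $\delta/2$ stays at distance at least $\delta/16$ from the roots.

Let $\ell^{(n)}\to\ell$. The roots of the quartics $P^{(n)}$ sum to zero and are joined by edges of bounded length, so they are bounded. Let $Z_j^{(n)}:\{\Real\phi\ge0\}\to\Ci$ parametrize the closure of $H_j$, with $\phi=0$ at a chosen vertex. By the length estimate, these maps are uniformly H\"older continuous. Along a subsequence, $P^{(n)}\to P^*$, and $Z_j^{(n)}\to Z_j$ locally uniformly, with $P^*(Z_j)(Z_j')^2=16$. By Hurwitz's theorem, the $Z_j$ are univalent on the open half-plane and have disjoint images there.

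The $Z_j$ respect the gluing for $\ell$. So they define a continuous map from the surface for $\ell$ to $\Ci$, which is holomorphic by Morera's theorem. It is injective on a dense open set, hence injective, hence affine. Both quartics are monic with roots summing to zero, so the map is multiplication by a sixth root of unity. This root is $1$, because $Z_0^{(n)}(\phi)\sim(12\phi)^{1/3}$ as $\phi\to+\infty$, uniformly in $n$. Thus $P^*$ is the quartic for $\ell$. The argument also shows that the edges vary continuously.

\emph{The value at $0$.} Here $P=(\zeta-T)^3(\zeta+3T)$ for some $T$, and the linear coefficient gives $T^3=-1$. Reflection in the line $T\R$ preserves the tree and fixes $D=-3T$, so it preserves $H_4$. Hence $T=T_c$ and $X(0)=3T_c^2=x_c$.

\emph{Behavior at infinity.} Projecting each half-plane onto its boundary does not increase lengths. So each $\ell_j$ is at most the length, in the metric $|\dd\phi|$, of a straight segment between two roots. Thus $\ell$ is bounded if $X$ and $\En$ are. Suppose that $X$ stays bounded while $\En\to\infty$. Rescaling $\zeta$ by $|\En|^{1/4}$ produces a limit $\zeta^4-\zeta_0^4$ with $|\zeta_0|=1$. The integrals of its square root along the two diagonals are $\pm J$ and $\pm iJ$ for some $J\neq0$. They cannot both be purely imaginary, which is a contradiction.

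\emph{The derivative.} Near $(X(\ell),\En(\ell))$, the left side of \eqref{Boutroux} defines holomorphic functions $L_j(x,\En)$, with
\[
8i\,\dd L_j=-\eta_j\,\dd x+\frac{\omega_j}2\,\dd\En,\qquad\eta_j:=\oint_{\aloop_j}\frac{\zeta^2-x}{\sqrt P}\,\dd\zeta.
\]
At the two points at infinity, the last differential is $\pm(1+\Oh(\zeta^{-3}))\dd\zeta$, while a primitive of $\dd\zeta/\sqrt P$ is $\text{const}\mp1/\zeta+\Oh(\zeta^{-3})$. Their product has residue $1$ at each point, so Riemann's bilinear relation gives $\omega_1\eta_2-\omega_2\eta_1=4\pi i$. Hence $L=(L_1,L_2)$ is locally biholomorphic, and $\dd x=\frac2\pi(\omega_2\dd L_1-\omega_1\dd L_2)$. By continuity, $(X,\En)$ is the restriction of $L^{-1}$ to real arguments. This proves analyticity and \eqref{dX}. Finally, $\dd X$ is invertible because $\omega_2/\omega_1\notin\R$.
\end{proof}

\subsection{The Quantization Conditions}
We express \textbf{(a1)} and \textbf{(a2)} through cross-ratios of Wronskians, as is usual in complex WKB analysis; compare \cite{GMN,Mas}.

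\begin{proposition}\label{quant}
Fix $\sigma=\pm1$, and let $\ell^n=\frac\pi\nu(n_1+\frac12,n_2+\frac12)$ range over a compact subset of $(0,\infty)^2$. For large $\alpha$, the function $\uHM$ has a pole of residue $\sigma$ whose location and energy, in the scaling \eqref{oscScaling}, satisfy uniformly
\[
(x_n,\En_n)=(X(\ell^n),\En(\ell^n))+\Oh(\nu^{-2}).
\]
\end{proposition}

\begin{proof}
By compactness, we may work in a small fixed neighborhood of one point $(X(\ell),\En(\ell))$ in $\Ci^2$. Let $f_j$ be a nonzero solution of \eqref{oscScaled} that is recessive on ray $j$, and let $[i,j]$ be the Wronskian of $f_i$ and $f_j$.

If $H_i$ and $H_j$ share an edge, the perpendiculars at an interior point of that edge form a path from infinity in $H_i$ to infinity in $H_j$. Along it, the real part of $\phi=\frac14\int\sqrt P\,\dd\zeta$ is strictly monotone. This remains true on the same path for nearby $(x,\En)$, because the relative change of $P$ is uniformly small. The integral of $|P^{-1/4}(P^{-1/4})''|$ along the path is also uniformly bounded. Under these two conditions, the Liouville-Green theorem \cite[Chapter 6, Theorem 11.1]{Olver} states that the solution recessive at either end is a multiple of $P^{-1/4}e^{\pm\nu\phi}(1+\Oh(1/\nu))$ on the whole path, with the corresponding estimate for its derivative. In particular, $[i,j]\neq0$ for large $\nu$.

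Let $(i_1,i_2,i_3,i_4)$ be $(0,2,3,5)$ for the edge $e_1$, and $(0,1,2,5)$ for the edge $e_2$. Cyclically consecutive regions in each list share an edge. The four corresponding paths, joined far out in the half-planes, form a loop that encloses the two endpoints of $e_j$ and no other root. Continue $P^{-1/4}$ and $\phi$ along this loop, starting in $H_{i_1}$. We may normalize
\[
f_{i_1},f_{i_3}\sim P^{-1/4}e^{\nu\phi},\qquad f_{i_2},f_{i_4}\sim P^{-1/4}e^{-\nu\phi}.
\]
Then $[i_1,i_2]$, $[i_3,i_2]$, and $[i_3,i_4]$ all equal $-\frac\nu2(1+\Oh(1/\nu))$. On returning to $H_{i_1}$, the factor $P^{-1/4}$ has changed sign, and $\phi$ has changed by $\pm2iL_j$. So $[i_1,i_4]=\frac\nu2e^{\mp2i\nu L_j}(1+\Oh(1/\nu))$, and
\begin{equation}\label{cross}
\frac{[i_1,i_2][i_3,i_4]}{[i_3,i_2][i_1,i_4]}=-e^{\pm2i\nu L_j(x,\En)}\left(1+\Oh(1/\nu)\right).
\end{equation}
The left side does not depend on the normalizations. It is holomorphic in $(x,\En)$, since the $f_j$ can be chosen entire in these parameters \cite{Sib}. By the Pl\"ucker relation, it equals $1$ exactly when $[i_1,i_3][i_2,i_4]=0$.

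For $e_1$ we know $[2,5]\neq0$, so this condition says $[0,3]=0$, which is \textbf{(a1)}. For $e_2$ we know $[0,2]\ne0$, so it says $[1,5]=0$, which is \textbf{(a2)}. By \eqref{cross}, equation \eqref{oscScaled} is therefore admissible if and only if
\[
L_j(x,\En)+r_j(x,\En;\nu)\in\frac\pi\nu\left(\Z+\frac12\right),\qquad j=1,2,
\]
where the $r_j$ are holomorphic and $\Oh(\nu^{-2})$ on the fixed neighborhood. Take $L$ as a coordinate. Cauchy's estimates and the contraction principle give a solution of $L+r=\ell^n$ with $L=\ell^n+\Oh(\nu^{-2})$. Now apply Proposition \ref{poles}.
\end{proof}

\subsection{Identifying the Pole Region}

\begin{proposition}\label{diffeo}
The map $X$ is a diffeomorphism of $(0,\infty)^2$ onto $\PR$.
\end{proposition}

\begin{proof}
By Proposition \ref{quant}, every point of $X((0,\infty)^2)$ is a limit of poles of $v(\,\cdot\,;\alpha)$ as $\alpha\to\infty$. By Theorem \ref{thmFree}, such a point is not in $\Omega$. The image is open and connected, and $x_c$ is in its closure. Hence the image lies in $\PR$.

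We claim that $X$ maps the boundary of the quadrant into $\partial\PR$. On each open half-axis, $P$ has one double root $T=T(\ell)$ and two simple roots. The equation $P'(T)=0$ gives $X=T^2-2/T$ and
\[
P=(\zeta-T)^2\left((\zeta+T)^2+4/T\right).
\]
Here $T\ne0$, and $T^3\ne-1$ because the root is not triple. An elementary integration from a simple root $\zeta_0$ gives
\begin{equation}\label{period}
\frac12\int_{\zeta_0}^T\sqrt P\,\dd\zeta\equiv\pm\xi(T)\pmod{\pi i}.
\end{equation}
In this formula $\xi$ is continued analytically in $T$, and its branches agree up to sign and multiples of $\pi i$. So $T(\ell)$ moves in one component of the set $\{\Real\xi=0\}$, which by \eqref{dxi} is a smooth curve in $\{T\neq0,\ T^3\ne-1\}$. Also $T(\ell)\to T_c$ as $\ell\to0$.

Five arcs of this curve end at $T_c$. Their images leave $x_c$ in five distinct directions, spaced by $2\pi/5$. Two of the arcs belong to the components that are mapped onto the two edges of $\PR$. Since $\PR$ has opening $2\pi/5$, the images of the other three start outside its closure. But $X(\ell)$ lies in the closure of $\PR$, so the claim follows.

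Together with Proposition \ref{Xprop}, the claim shows that $X:(0,\infty)^2\to\PR$ is a proper local diffeomorphism, and hence a covering map. Since $\PR$ is simply connected, $X$ is a diffeomorphism.
\end{proof}

\subsection{The Elliptic Approximation}

\begin{proof}[Proof of Theorem \ref{thmPole}]
The first assertion follows from Propositions \ref{Xprop} and \ref{diffeo}, and the poles $y_n$ exist by Proposition \ref{quant}.

Fix $\sigma$. Let $x\in K$, $\ell=X^{-1}(x)$, and $n_j=\lfloor\nu\ell_j/\pi\rfloor$. The function $U(t):=\nu^{-1/3}\uHM(y_n+\nu^{-1/3}t)$ solves \eqref{general} with $y_0=-2^{-1/3}x_n$ and $\epsilon=1/\nu$, and with $\alpha$ replaced by $\alpha/\nu=1+\Oh(1/\nu)$. At $t=0$ it has a pole of residue $\sigma$ and energy $4^{-4/3}\En_n$. Moreover,
\[
v(x_n+2\tau/\nu;\nu)=4^{1/3}U(-2^{2/3}\tau),\qquad(x_n,\En_n)=(x,\En(\ell))+\Oh(1/\nu).
\]
A holomorphic map to the sphere is Lipschitz on compact sets. So Proposition \ref{dependence} gives
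\begin{equation}\label{local}
\operatorname{dist}_{\mathbb S}\big(v(x_n+2\tau/\nu;\nu),\,V(-\sigma\tau;\ell)\big)=\Oh(1/\nu),
\end{equation}
uniformly for $x\in K$ and bounded $\tau$. By \eqref{dX} and Proposition \ref{quant}, the point $x$ itself corresponds to
\begin{equation}\label{tau}
\tau=\frac\nu2(x-x_n)=\left(\frac{\nu\ell_1}\pi-n_1-\frac12\right)\omega_2-\left(\frac{\nu\ell_2}\pi-n_2-\frac12\right)\omega_1+\Oh(1/\nu).
\end{equation}
Take $\sigma=-1$, so that $\nu=k$. Then \eqref{local}, \eqref{tau}, and the periodicity of $V$ prove part (1).

For either $\sigma$, the value \eqref{tau} is within $\Oh(1/\nu)$ of the closed period parallelogram centered at $0$. In a neighborhood of that parallelogram, the only pole of $V(-\sigma\tau;\ell)$ with residue $-\sigma$ is the simple pole at $\tau=0$. By \eqref{local}, Hurwitz's theorem, and the compactness of $K$, the same holds for $v(x_n+2\tau/\nu;\nu)$ when $\alpha$ is large. Such poles correspond to poles of $\uHM$ with residue $\sigma$. So if $x$ is the scaled location of one of these, then $x=x_n$. This proves part (2).
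\end{proof}

\section{Exact Pole-Free Regions}\label{Exact}
Let $\alpha\ge0$, and suppose that $\uHM$ has a pole of residue $\sigma$ and energy $E$ at $y=a$. There are no real poles, so by Schwarz reflection we may assume $\Imag a<0$. Put $m:=|\nu|$. Since $\nu\ge-1/2$, we have
\begin{equation}\label{mnu}
\nu+1\ge m\qquad\text{and}\qquad\nu+1>0.
\end{equation}
Suppose that $a$ is written in the form
\begin{equation}\label{param}
a=2Re^{-i\gamma}-2b^2e^{2i\gamma},\qquad b,R\ge0,\qquad2bR=m,\qquad0<\gamma\le\frac\pi3,
\end{equation}
and define
\[
\Delta:=\Imag\left(e^{2i\gamma}E\right)-2mb\sin3\gamma.
\]
By Proposition \ref{poles}, the oscillator \eqref{osc} satisfies \textbf{(a1)} and \textbf{(a2)}. We will show that \textbf{(a2)} bounds $\Delta$ from below and that \textbf{(a1)} bounds it from above. The two bounds are incompatible in the sectors and the strip.

\subsection{The Lower Bound}
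The rays $\pm1$ do not form a straight line, so we first convert \textbf{(a2)} into a radial problem.

\begin{proposition}\label{radial}
There is a nonzero entire solution $g$ of
\begin{equation}\label{geq}
-2\rho g''-2(\nu+1)g'+(\rho^2-a\rho)g=Eg
\end{equation}
that decays, with its derivative, faster than any exponential on each ray in $|\arg\rho|<\pi/3$.
\end{proposition}

\begin{proof}
Let $f$ be the solution in \textbf{(a2)}, and set $F:=e^{-z^3/3-az/2}f$. The sectors of validity of the two recessive expansions of $f$ overlap. So, after normalization, $F=z^{-\nu-1}(1+\Oh(1/z))$ in closed subsectors of $|\arg z|<5\pi/6$. Also
\[
F''+(2z^2+a)F'+\left(2(\nu+1)z-E\right)F=0.
\]
For $\rho>0$ define
\[
G(\rho):=\frac1{2\pi i}\int_{\infty e^{-2\pi i/3}}^{\infty e^{2\pi i/3}}e^{\rho z}F(z)\,\dd z.
\]
Integration by parts gives $-2\rho G''+2(\nu-1)G'+(\rho^2-a\rho)G=EG$, so $g:=\rho^{-\nu}G$ solves \eqref{geq}.

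Deform the contour into $|z|\ge1/\rho$ and use Hankel's formula. This gives $g=1/\Gamma(\nu+1)+\Oh(\rho)$ as $\rho\downarrow0$. The exponents of \eqref{geq} at the origin are $0$ and $-\nu$, and $-\nu<1$. Hence $g$ is a nonzero multiple of the entire solution.

Taking the contour along two rays from the origin shows that $G$ is bounded as $\rho\to+\infty$. The solutions of \eqref{geq} behave at infinity like $\exp(\pm\frac{\sqrt2}3\rho^{3/2}+\Oh(|\rho|^{1/2}))$. So $g$ is the recessive one, which decays as claimed in $|\arg\rho|<\pi/3$.
\end{proof}

\begin{proposition}\label{lower}
We have $\Delta\ge0$, and $\Delta>0$ if $\gamma<\pi/3$.
\end{proposition}

\begin{proof}
For $0<\varphi<\pi/3$, let $\widetilde g(r)$ be a multiple of $g(e^{-i\varphi}r)$ with $\int_0^\infty r^\nu|\widetilde g|^2\,\dd r=1$. Write $\avg{\cdot}$ for averages against this probability density. Multiply \eqref{geq} by $r^\nu\overline{\widetilde g}$ and integrate by parts. The boundary terms vanish because $\nu>-1$, and we find
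\begin{equation}\label{energy2}
E=e^{i\varphi}J+e^{-2i\varphi}\avg{r^2}-ae^{-i\varphi}\avg r,\qquad J:=2\int_0^\infty r^{\nu+1}|\widetilde g'|^2\,\dd r.
\end{equation}

If $\gamma<\pi/3$, take $\varphi=\gamma$. By \eqref{param}, $\Imag(e^{2i\gamma}E)=(J+2b^2\avg r)\sin3\gamma$. Another integration by parts and \eqref{mnu} give
\[
J+2b^2\avg r=2\int_0^\infty r^{\nu+1}|\widetilde g'+b\widetilde g|^2\,\dd r+2(\nu+1)b>2mb.
\]
The inequality is strict because $\widetilde g$ is not a multiple of $e^{-br}$. So $\Delta>0$.

If $\gamma=\pi/3$, then $a=|a|e^{-\pi i/3}$. Take $\varphi=\pi/3-\eta$ with $\eta>0$ small. Then \eqref{energy2} gives
\[
\Imag(e^{-i\varphi}E)=\avg{-r^2\sin3\eta+|a|r\sin2\eta}\le\frac{|a|^2\sin^22\eta}{4\sin3\eta}.
\]
Letting $\eta\downarrow0$, we obtain $\Delta=-\Imag(e^{-\pi i/3}E)\ge0$.
\end{proof}

\subsection{The Upper Bound}

\begin{proposition}\label{upper}
Every representation \eqref{param} of the pole $a$ satisfies
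\begin{equation}\label{necessary}
\gamma\ge\frac\pi6,\qquad2b^2\sin^2\left(\frac{3\gamma}2-\frac\pi6\right)>\frac34R,\qquad(\gamma,R)\neq\left(\frac\pi6,0\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be the solution in \textbf{(a1)}. Replacing $z$ by $-z$ if $\nu<0$, we may assume that the linear term in its equation is $-2mz$. With $z_0:=be^{i\gamma}$, formula \eqref{param} gives
\[
\left(z^2+\frac a2\right)^2-2mz=R^2e^{-2i\gamma}-2mz_0+(z-z_0)^2\left((z+z_0)^2+2Re^{-i\gamma}\right).
\]
For $0\le\theta<\pi/6$, the function $\widetilde f(s):=f(z_0+e^{i\theta}s)$ decays rapidly as $s\to\pm\infty$. Normalize it in $L^2(\R)$, and now let $\avg\cdot$ denote averages against $|\widetilde f|^2$. Multiply the equation by $e^{2i\gamma}\overline{\widetilde f}$, integrate, and take imaginary parts. We obtain
\begin{equation}\label{energy1}
-\Delta=\sin(2\gamma-2\theta)\int_\R|\widetilde f'|^2\,\dd s+\avg{s^2Q(s)},
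\end{equation}
where
\[
Q(s):=s^2\sin(2\gamma+4\theta)+4bs\sin(3\gamma+3\theta)+4b^2\sin(4\gamma+2\theta)+2R\sin(\gamma+2\theta).
\]
Note that $\sin^2(3\gamma+3\theta)-\sin(2\gamma+4\theta)\sin(4\gamma+2\theta)=\sin^2(\gamma-\theta)$. So $Q\ge0$ on $\R$ provided that
\begin{equation}\label{disc}
\sin(2\gamma+4\theta)>0\quad\text{and}\quad2b^2\sin^2(\gamma-\theta)\le R\sin(2\gamma+4\theta)\sin(\gamma+2\theta).
\end{equation}
We show that the failure of any condition in \eqref{necessary} contradicts Proposition \ref{lower}.

If $\gamma<\pi/6$, take $\theta=\gamma$. Then \eqref{disc} holds, and \eqref{energy1} gives $\Delta\le0$.

If $\gamma\ge\pi/6$ and the second condition fails, take $\theta=\pi/6-\gamma/2$. Then $\gamma+2\theta=\pi/3$, so \eqref{disc} holds. Since $\sin(2\gamma-2\theta)>0$, we get $\Delta<0$.

If $\gamma=\pi/6$ and $R=0$, take $\theta=\pi/6-\eta$ with $\eta>0$ small. Then
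\[
s^2Q(s)=s^4\sin4\eta+4bs^3\sin3\eta+4b^2s^2\sin2\eta\ge-C\eta
\]
for all real $s$. Letting $\eta\downarrow0$ in \eqref{energy1} gives $\Delta\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmExact}]
First let $m=0$, so that only the first inequality needs proof. If $-\pi/3\le\arg a<0$, then \eqref{param} holds with $b=0$. If $-\pi<\arg a\le-2\pi/3$, it holds with $R=0$ and $\gamma\le\pi/6$. Both cases contradict \eqref{necessary}.

Now let $m>0$, and write $a=-(m^2/2)^{1/3}x$, so that $\Imag x>0$. Then $x=T^2-2/T$ for some $T=|T|e^{i\gamma}$, where either $0<\gamma<\pi/3$, or $\gamma=\pi/3$ and $|T|\le1$. Formula \eqref{param} holds with $b=(m/4)^{1/3}|T|$ and $R=m/(2b)$. Since $2b^2/R=|T|^3$, Proposition \ref{upper} gives $\gamma\geq\pi/6$ and $|T|^3\sin^2(3\gamma/2-\pi/6)>3/4$. This rules out the case $\gamma=\pi/3$, $|T|\le1$. Therefore
\begin{equation}\label{Tregion}
\frac\pi6\le\gamma<\frac\pi3,\qquad|T|^{3/2}\sin\left(\frac{3\gamma}2-\frac\pi6\right)>\frac{\sqrt3}2.
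\end{equation}
By Appendix \ref{App}, it follows that $\pi/3<\arg x<2\pi/3$ and $\Imag x>3\sqrt3/2$. These are the two inequalities of the theorem.
\end{proof}

\appendix
\section{Inequalities for the Map \texorpdfstring{$x=T^2-2/T$}{x(T)}}\label{App}
Assume \eqref{Tregion}. We first show that $\pi/3<\arg x<2\pi/3$. We have
\[
\Imag\left(e^{-\pi i/3}x\right)=|T|^2\sin\left(2\gamma-\frac\pi3\right)+\frac2{|T|}\sin\left(\gamma+\frac\pi3\right)>0.
\]
Put $\eta:=\pi/3-\gamma\in(0,\pi/6]$. Then $\sin(\frac{3\gamma}2-\frac\pi6)=\sin(\frac\pi3-\frac{3\eta}2)\le\frac{\sqrt3}2\cos\eta$, so \eqref{Tregion} gives $|T|^3\cos\eta>1$. Hence
\[
\Imag\left(e^{-2\pi i/3}x\right)=\frac{2\sin\eta}{|T|}\left(1-|T|^3\cos\eta\right)<0.
\]

It remains to show that $\Imag x>3\sqrt3/2$. For fixed $\gamma$, the quantity $\Imag x=|T|^2\sin2\gamma+2|T|^{-1}\sin\gamma$ is strictly increasing in $|T|\ge1$. So it suffices to prove $\Imag x\ge3\sqrt3/2$ when the second inequality in \eqref{Tregion} is an equality. In that case $|T|\ge1$, and $W=T^{3/2}$ lies on the half-line $W=i+te^{\pi i/6}$, $t\ge0$. Along this half-line $x=W^{4/3}-2W^{-2/3}$, so
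\[
\frac{\dd x}{\dd t}=\frac43\,t\,e^{\pi i/3}(W+i)W^{-5/3}.
\]
Since $0<\arg W\le\arg(W+i)\le\pi/2$, the argument of this derivative lies in $[0,\pi]$. Thus $\Imag x$ is nondecreasing in $t$, and at $t=0$ it equals $\Imag x_c=3\sqrt3/2$.

\end{document}
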